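\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sd}{\mathcal S_d}
\newcommand{\Ld}{\mathcal L_d}
\newcommand{\Sl}{\mathcal S_{loc}}
\newcommand{\Ll}{\mathcal L_{loc}}

\begin{document}
\begin{center}
{\Large\bf Subexponential densities of compound Poisson sums\\[2pt] and infinitely divisible distributions on the line}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}
The density of a compound Poisson sum on $\R$ is subexponential if and only if the jump density is subexponential and the density of the sum is bounded on some right half line. We prove this with no assumption on the jump density, removing the integrability and monotonicity conditions of earlier work. We also characterize local subexponentiality for all infinitely divisible distributions on $\R$. On the half line, we show that an eventually bounded density whose convolution square is asymptotic to twice itself is automatically long-tailed, and we prove the analogue for compound Poisson sums. An application to the supremum of a random walk is included.

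\medskip
\noindent{\bf Keywords} subexponential density, compound Poisson distribution, infinite divisibility, random walk

\section{Introduction and main results}

We write $\R_+:=[0,\infty)$ and $x^+:=\max(x,0)$, and $\delta_0$ is the unit mass at $0$. A finite measure $\eta$ has total mass $\|\eta\|$ and convolution powers $\eta^{n*}$, and it acts on functions by $\eta*u(x):=\int u(x-y)\eta(dy)$. Convolutions of functions are written $f\otimes g$ and $f^{n\otimes}$. Densities are Borel functions with values in $[0,\infty]$, not equivalence classes. By Tonelli's theorem, their convolutions obey the usual algebraic rules at every point. Asymptotic relations refer to $x\to\infty$, and $f\sim g$ includes the requirement that both sides be finite and positive for large $x$. We call $f$ {\it eventually bounded} if $\limsup_{x\to\infty}f(x)<\infty$.

\begin{defi}
The class $\mathbf L$ of long-tailed functions consists of the Borel functions $w\ge0$ with $w(x+y)\sim w(x)$ for each $y\in\R$. The probability densities on $\R$ that lie in $\mathbf L$ form the class $\Ld$. Those $f\in\Ld$ with $f^{2\otimes}\sim2f$ form the class $\Sd$ of subexponential densities.
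\end{defi}

\begin{defi}
A distribution $\rho$ on $\R$ is in $\Ll$ if $x\mapsto\rho((x,x+c])$ is in $\mathbf L$ for each $c>0$. It is in the class $\Sl$ of locally subexponential distributions if, in addition, $\rho^{2*}((x,x+c])\sim2\rho((x,x+c])$ for each $c>0$.
\end{defi}

Let $\phi$ be a probability density on $\R$, let $\lambda>0$, and let $\mu$ be the compound Poisson distribution with L\'evy measure $\nu(dx)=\lambda\phi(x)dx$. For $t>0$ we have $\mu^{t*}(dx)=e^{-\lambda t}\delta_0(dx)+(1-e^{-\lambda t})p^t(x)dx$, where
$$p^t(x):=(e^{\lambda t}-1)^{-1}\sum_{n=1}^\infty\frac{(\lambda t)^n}{n!}\phi^{n\otimes}(x).$$
Put $p:=p^1$. Shimura and Watanabe (2023) posed the following problem for densities on $\R_+$.

\medskip
\noindent{\bf Problem 1} Determine the relations among these assertions.

(a) $p\in\Sd$.

(b) $\phi\in\Sd$.

(c) $\phi\in\Ld$ and $(1-e^{-\lambda})p\sim\lambda\phi$.

(d) $\phi\in\Ld$ and $p\sim C\phi$ for some $C\in(0,\infty)$.

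\medskip
For distribution tails, the corresponding equivalences are due to Embrechts et al.\ (1979) on $\R_+$, and to Pakes (2004) and Watanabe (2008) on $\R$. For densities on $\R_+$, Shimura and Watanabe extended a result of Kl\"uppelberg (1989). They proved (d)$\Leftrightarrow$(c)$\Rightarrow$(a)$\Rightarrow$(b) in general, and (b)$\Rightarrow$(c) for square integrable $\phi$. They also showed that (b)$\Rightarrow$(c) can fail. On $\R$, Matsui (2023) proved the equivalence of (a), (b) and (c) when $\phi$ is bounded and each assertion is supplemented by the requirement that the density in it be almost decreasing. Our first theorem solves the problem for every $\phi$.

\begin{theo}
Let $\phi$ be a probability density on $\R$.

(i) Each of (a), (c) and (d) is equivalent to the following assertion.

\smallskip
\quad (b$^*$) $\phi\in\Sd$ and $p$ is eventually bounded.
\smallskip

(ii) Suppose that $x^+\phi(x)$ is locally in $L^\beta$ for some $\beta>1$. Then (b) implies (b$^*$), so that (a)--(d) are equivalent.
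\end{theo}

\begin{rem}
The implication (a)$\Rightarrow$(c) for arbitrary $\phi$ is new even on $\R_+$. The example in Remark 2.1 (b) of Shimura and Watanabe (2023) shows that (ii) is false for $\beta=1$. Assertion (b) refers to $\phi$ on the whole line. Matsui (2023) gives an example in which the normalized restriction of $\phi$ to $\R_+$ is subexponential but $p$ is not.
\end{rem}

\begin{cor}
Let $\phi$ be a probability density on $\R$. If $p^t\in\Sd$ for one $t>0$, then $p^t\in\Sd$ and $(1-e^{-\lambda t})p^t\sim t\lambda\phi$ for every $t>0$.
\end{cor}

Next, let $\mu$ be any infinitely divisible distribution on $\R$ whose L\'evy measure $\nu$ charges every right half line. Let $\nu_{(1)}$ and $\tilde\nu$ be the normalized restrictions of $\nu$ to $(1,\infty)$ and to $\{|x|>1\}$, respectively. For $a\ge1$ we factor
$$\mu=\xi_a*\zeta_a,$$
where $\zeta_a$ is compound Poisson with L\'evy measure $\nu|_{(a,\infty)}$, and $\xi_a$ is infinitely divisible with L\'evy measure $\nu|_{(-\infty,a]}$.

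\begin{theo}
(i) The following are equivalent.

\quad (1) $\mu\in\Sl$.

\quad (2) $\tilde\nu\in\Sl$.

\quad (3) $\tilde\nu\in\Ll$ and $\mu((x,x+c])\sim\nu((x,x+c])$ for all $c>0$.

\quad (4) $\tilde\nu\in\Ll$ and, for some $C\in(0,\infty)$, $\mu((x,x+c])\sim C\nu((x,x+c])$ for all $c>0$.

(ii) Suppose that $\mu$ is absolutely continuous and that $\nu$ has a bounded density $k\in\mathbf L$ on $(a,\infty)$. Then $\mu$ has a density $q\in\Sd$ if and only if $\tilde\nu\in\Sl$ and $\xi_a$ has a density that is $o(k(x))$. In that case $q\sim k$.

(iii) If $\mu$ has a Gaussian part, the condition on $\xi_a$ in (ii) always holds. If $\mu$ has no Gaussian part and $\int_{|x|\le1}|x|\nu(dx)<\infty$, that condition may be replaced by the existence of an eventually bounded density of $\mu$.
\end{theo}

\begin{rem}
Watanabe and Yamamuro (2010) proved (i) on $\R_+$. The two-sided results of Watanabe and Yamamuro (2009) need an exponential moment of the left tail, and those of Matsui and Watanabe (2023) need monotonicity conditions. These last two papers also treat a single interval length $c$, which we do not. Versions of (ii) are in Watanabe (2020) and Matsui (2023), where exponential decay of the density of the small-jump part is assumed. The finite variation condition in (iii) cannot be dropped, by Remark 3.1 below.
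\end{rem}

In the theorem of Embrechts et al.\ (1979), tail equivalence of $\mu$ and $\nu$ alone implies subexponentiality. In contrast, (c) assumes long-tailedness, as does the definition of $\Sd$. We show that on $\R_+$ this assumption reduces to eventual boundedness.

\begin{theo}
(i) Let $f$ be an eventually bounded probability density on $\R_+$, positive for large $x$, with $f^{2\otimes}(x)/f(x)\to2c<\infty$. Then there is $\gamma\ge0$ such that
$$f(x-y)\sim e^{\gamma y}f(x)\quad(y\in\R),\qquad c=\int_0^\infty e^{\gamma y}f(y)dy.$$
In particular, a probability density $f$ on $\R_+$ is in $\Sd$ if and only if it is eventually bounded and $f^{2\otimes}\sim2f$.

(ii) In Problem 1, let $\phi$ be an eventually bounded density on $\R_+$ with $(1-e^{-\lambda})p\sim c\lambda\phi$ for some $c\in(0,\infty)$. Then there is $\gamma\ge0$ such that $\phi(x-y)\sim e^{\gamma y}\phi(x)$ for all $y$, and $c=\int e^{\gamma y}\mu(dy)$. In particular, on $\R_+$, (a) holds if and only if $\phi$ is eventually bounded and $(1-e^{-\lambda})p\sim\lambda\phi$.
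\end{theo}

\begin{rem}
The identification of $c$ goes back to Chover et al.\ (1973), who assume that $f(x-y)/f(x)$ converges. We know of no earlier proof that this convergence is automatic. Remark 4.1 shows that the theorem fails without eventual boundedness, and also fails on $\R$.
\end{rem}

Section 2 collects the tools. Theorems 1.1 and 1.2 and Corollary 1.1 are proved in Section 3, and Theorem 1.3 in Section 4. Section 5 concerns the supremum of a random walk.

\section{Preliminaries}

We use the following standard facts on $w\in\mathbf L$; see Foss et al.\ (2013). The convergence $w(x+y)/w(x)\to1$ is locally uniform in $y$. For each $\delta>0$ we have $e^{\delta x}w(x)\to\infty$, and there is $x_0$ such that
\begin{equation}
w(x-y)\le2e^{\delta|y|}w(x)\qquad\text{whenever } x\ge x_0,\ x-y\ge x_0. \tag{2.1}
\end{equation}
If $w$ is integrable, then $w(x)\to0$.

For $w\in\mathbf L$, we write $\rho\approx w$ if $\rho((x,x+c])\sim cw(x)$ for all $c>0$. If $\rho\in\Ll$, this holds with $w(x)=\rho((x,x+1])$, by additivity for rational $c$ and then by monotonicity.

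\begin{lem}
(i) Let $f\in\Ld$ and $c_0\in[0,1)$. Then $c_0\delta_0(dx)+(1-c_0)f(x)dx$ is in $\Sl$ if and only if $f\in\Sd$.

(ii) Let $\rho,\rho'$ be distributions on $\R_+$ with $\rho\approx w$ and $\rho'\approx Cw$, where $0<C<\infty$. If $\rho\in\Sl$, then $\rho'\in\Sl$.

(iii) If $\phi$ is a bounded probability density on $\R_+$, then (a)--(d) are equivalent.

(iv) An infinitely divisible $\mu$ on $\R_+$ is in $\Sl$ if and only if $\nu_{(1)}\in\Sl$. In that case $\mu((x,x+c])\sim\nu((x,x+c])$ for all $c>0$.

(v) If $f\in\Sd$ is a density on $\R_+$, then $f^{n\otimes}\sim nf$. If $f$ is also bounded and $\epsilon>0$, there are $K$ and $x_0$ with $f^{n\otimes}\le K(1+\epsilon)^nf$ on $[x_0,\infty)$ for all $n$.
\end{lem}

Parts (i) and (iii) are from Lemma 2.1 and Theorem 1.1 of Shimura and Watanabe (2023). Part (iv) is from Theorem 1.1 of Watanabe and Yamamuro (2010). Parts (ii) and (v) are from Theorem 4.22, Corollary 4.10 and Theorem 4.11 of Foss et al.\ (2013). We also need two classical results on convolution equations.

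\begin{lem}
(i) (Wiener; see Chapter 9 of Rudin (1991).) Let $G\in L^1(\R)$ have a Fourier transform without zeros. If $H\in L^\infty(\R)$ and $G\otimes H=0$, then $H=0$ a.e.

(ii) (Lau and Rao (1982).) Let $\sigma\ne0$ be a finite absolutely continuous measure on $\R_+$. Let $h\ge0$ be locally integrable on $\R_+$, not a.e.\ zero, with $h(y)=\int h(y+u)\sigma(du)$ for $y\ge0$. Then $h(y)=Ke^{\gamma y}$ a.e., where $K>0$ and $\int e^{\gamma u}\sigma(du)=1$.
\end{lem}

The next notion takes the place of the monotonicity conditions. In the rest of this section, $w$ is a bounded function in $\mathbf L$.

\begin{defi}
A finite measure $\eta$ on $\R$ is {\it $w$-tame} if
$$\lim_{A\to\infty}\limsup_{x\to\infty}\frac1{w(x)}\int_{(-\infty,-A)}w(x-y)\eta(dy)=0.$$
\end{defi}

Tameness depends only on the left tail of $\eta$, and it passes to measures dominated by a multiple of $\eta$. It is unchanged if $w$ is replaced by an asymptotically proportional function. With $\eta_-:=\eta|_{(-\infty,0)}$, it is equivalent to $\eta_-*w(x)/w(x)\to\|\eta_-\|$.

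\begin{lem}
(i) Let $\rho$ be a distribution with $\rho\approx w$. Then $\rho\in\Sl$ if and only if $\rho$ is $w$-tame and its normalized restriction to $\R_+$ is in $\Sl$.

(ii) Let $\eta$ be $w$-tame with $\int e^{\delta y}\eta(dy)<\infty$ for some $\delta>0$. Let $u$ be a bounded Borel function with $u(x)=O(w(x))$. Then
$$\lim_{A\to\infty}\limsup_{x\to\infty}\frac1{w(x)}\int_{|y|>A}|u(x-y)|\eta(dy)=0.$$
Consequently, $u/w\to b$ implies $\eta*u/w\to b\|\eta\|$.

(iii) If $\eta*\eta'$ is $w$-tame and $\eta'\ne0$, then $\eta$ is $w$-tame.

(iv) We have $\int e^y\xi_a(dy)<\infty$. Moreover, $\xi_a$ is $w$-tame if and only if $\nu|_{(-\infty,-1)}$ is $w$-tame.
\end{lem}

\begin{proof}
(i) Let $\rho_+:=\rho|_{\R_+}$. For $x>0$,
$$\rho^{2*}((x,x+c])=\rho_+^{2*}((x,x+c])+2\int\rho((x-y,x-y+c])\rho_-(dy).$$
After division by $cw(x)$, the two terms have lower limits at least $2\|\rho_+\|$ and $2\|\rho_-\|$, by Fatou's lemma. So their sum tends to $2$ exactly when both converge to these values. This is the assertion.

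(ii) Take $x_0$ as in (2.1), so large that $|u|\le Kw$ on $[x_0,\infty)$. Tameness handles $y<-A$. The range $A<y\le x-x_0$ contributes at most $2Kw(x)\int_{y>A}e^{\delta y}\eta(dy)$. The range $y>x-x_0$ contributes $O(e^{-\delta x})=o(w(x))$.

(iii) Choose $B$ with $\eta'([-B,B])>0$. For large $x$ we have $w(x-y)\le2w(x-y-z)$ for all $y<0$ and $|z|\le B$. Hence
$$\eta'([-B,B])\int_{y<-A}w(x-y)\eta(dy)\le2\int_{v<B-A}w(x-v)\,\eta*\eta'(dv).$$

(iv) Let $\eta:=\nu|_{(-\infty,-1)}$ and $\chi:=e^{-\|\eta\|}\sum_{n\ge0}\eta^{n*}/n!$. Then $\xi_a=\chi'*\chi$, where the L\'evy measure of $\chi'$ has compact support. By Theorem 25.3 of Sato (2013), $\int e^{|y|}\chi'(dy)<\infty$. This gives the moment claim, and by (2.1) it shows that $\chi'$ is tame. If $\xi_a$ is tame, then so is $\chi$ by (iii), and hence so is $\eta\le e^{\|\eta\|}\chi$.

Conversely, let $\eta$ be tame. By (ii) and induction, $\eta^{n*}*w/w\to\|\eta\|^n$. Choose $K$ and $x_1$ with $\eta*w\le Kw$ on $[x_1,\infty)$. Since $\eta$ is carried by the negative half line, iteration gives $\eta^{n*}*w\le K^nw$ on the same set. (Compare Remark 2.6 of Finkelshtein and Tkachov (2018) on Kesten's bound on $\R$.) Dominated convergence gives $\chi*w\sim w$, and then (ii) gives $\xi_a*w\sim w$. The range $|y|\le A$ contributes $(\xi_a([-A,A])+o(1))w(x)$ to $\xi_a*w(x)$, so $\xi_a$ is tame.
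\end{proof}

\begin{lem}
Let $r\ge0$ be an eventually bounded Borel function, $\eta$ a finite measure on $[0,a]$, and $b\in\R$. If $(x-b)r(x)\le\eta*r(x)$ for all large $x$, then $r(x)=O(e^{-x})$. If the inequality holds for almost all large $x$, the conclusion holds after changing $r$ on a null set.
\end{lem}

\begin{proof}
Let $R(x)$ be the supremum of $r$ on $[x,\infty)$, or the essential supremum in the second case. For large $x$,
$$R(x)\le\frac{\|\eta\|}{x-b}R(x-a)\le e^{-a}R(x-a)<\infty.$$
Hence $e^xR(x)$ is eventually bounded.
\end{proof}

\section{Proofs of Theorems 1.1 and 1.2 and the corollary}

The first lemma removes the factor $\xi_a$ from $\mu$.

\begin{lem}
Let $\mu\in\Sl$ be infinitely divisible, and let $\mu\approx w$ with $w$ bounded. Then $\xi_a$ is $w$-tame and $\zeta_a\approx w$.
\end{lem}

\begin{proof}
Tameness follows from Lemma 2.3 (i) and (iii). Choose $B$ with $\xi_a([-B,B])\ge1/2$. Then
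$$\zeta_a((x,x+c])\le2\mu((x-B,x+c+B])=O(w(x)).$$
Let $\psi\ge0$ be a nonzero Lipschitz function with compact support, and put $u:=\zeta_a*\psi$. This function is bounded. By the last estimate there is $K$ such that, for large $x$ and $|y|\le1$,
$$u(x)\le Kw(x),\qquad|u(x+y)-u(x)|\le K|y|w(x).$$
Approximating $\psi$ by step functions, we also get $\xi_a*u=\mu*\psi\sim w\int\psi$.

Let $x_j\to\infty$. By the Arzel\`a--Ascoli theorem, a subsequence of $u(x_j+\cdot)/w(x_j)$ converges locally uniformly on $\R$ to a continuous $h$ with $0\le h\le K$. Lemma 2.3 (ii) allows us to pass to the limit in $\xi_a*u(x_j+t)/w(x_j)$. This gives $\xi_a*h(t)=\int\psi$ for all $t$.

Being infinitely divisible, $\xi_a$ has a characteristic function without zeros. Apply Lemma 2.2 (i) to $H=h-\int\psi$, taking for $G$ the convolution of $\xi_a$ with a Gaussian density. We obtain $h\equiv\int\psi$. Thus $\zeta_a*\psi\sim w\int\psi$. Squeezing $1_{[-c,0)}$ between such functions $\psi$ gives $\zeta_a\approx w$.
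\end{proof}

\begin{proof}[Proof of Theorem 1.2 (i)]
Let $\nu'$ be the restriction of $\nu$ to $\{|x|>1\}$, and $\lambda':=\|\nu'\|$.

Assume (1), and let $w(x):=\mu((x,x+1])$. By Lemma 3.1, $\zeta_1\approx w$. So $\zeta_1\in\Sl$, by Lemmas 2.3 (i) and 2.1 (ii). Lemma 2.1 (iv) gives $\nu_{(1)}\in\Sl$ and $\nu\approx w$, which proves (3). As $\xi_1$ is tame, so is $\tilde\nu$ by Lemma 2.3 (iv). Now (2) follows from Lemma 2.3 (i).

Assume (2), and let $w(x):=\nu'((x,x+1])$. By Lemma 2.3 (i) and (iv), $\nu_{(1)}\in\Sl$ and $\xi_1$ is tame. Lemma 2.1 (iv) gives $\zeta_1\approx w$. Then Lemma 2.3 (ii), with $u(x)=\zeta_1((x,x+c])$, gives $\mu\approx w$. The same argument for the L\'evy measure $2\nu$ gives $\mu^{2*}\approx2w$. Thus (1) holds.

Clearly (3) implies (4). Assume (4), so that $\nu'\approx w$ and $\mu\approx Cw$ for some $w\in\mathbf L$. Write
$$\mu=e^{-\lambda'}\mu_0*\sum_{n\ge0}\frac{(\nu')^{n*}}{n!},$$
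where $\mu_0$ has L\'evy measure $\nu|_{[-1,1]}$, and hence has all exponential moments.

We first show $C\le1$, using truncated exponentials in the spirit of Rudin (1973) and Foss and Korshunov (2007). Let $0<C'<C$. There is $x_0\ge1$ with $\mu((x,\infty))\ge C'\nu'((x,\infty))$ for $x\ge x_0$. Given $\epsilon,\delta>0$, let $H(x):=\exp(\delta\min(x^+,N))-1$, with $N$ chosen so that $\int H\,d\nu'=\epsilon$. This is possible because $\int e^{\delta x}\nu'(dx)=\infty$. The function $1+H$ is submultiplicative, so
$$1+\int H\,d\mu\le e^\epsilon\int e^{\delta x^+}\mu_0(dx).$$
On the other hand,
$$\int H\,d\mu\ge C'\int_{x_0}^\infty H'(x)\nu'((x,\infty))dx\ge C'\big(\epsilon-\lambda'(e^{\delta x_0}-1)\big).$$
Letting $\delta\to0$ gives $1+C'\epsilon\le e^\epsilon$. Letting $\epsilon\to0$ gives $C'\le1$. Hence $C\le1$.

For $A>1$, let $\alpha$ and $\omega$ be the restrictions of $\nu'$ to $[-A,A]$ and $(A,\infty)$. Put $E_A:=(\nu')^{2*}-2\alpha*\omega\ge0$. Since $(\nu')^{n*}\ge n\alpha^{(n-1)*}*\omega$, we have
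$$\mu\ge\Gamma_A+\tfrac12e^{-\lambda'}\mu_0*E_A,\qquad\Gamma_A:=e^{-\lambda'}\mu_0*\omega*\sum_{n\ge0}\frac{\alpha^{n*}}{n!}.$$
By Fatou's lemma, $\liminf\Gamma_A((x,x+c])/w(x)\ge c(1-\epsilon_A)$, where $\epsilon_A:=1-e^{\|\alpha\|-\lambda'}\to0$ as $A\to\infty$. As $C\le1$, it follows that
$$\limsup_{x\to\infty}\frac{\mu_0*E_A((x,x+c])}{w(x)}\le2e^{\lambda'}c\,\epsilon_A\qquad(c>0).$$
Choose $B$ with $\mu_0([-B,B])\ge1/2$. Then $E_A((x,x+c])\le2\mu_0*E_A((x-B,x+c+B])$, so
$$\limsup_{x\to\infty}\frac{E_A((x,x+c])}{w(x)}\le4e^{\lambda'}(c+2B)\epsilon_A.$$
Also $\alpha*\omega((x,x+c])/w(x)\to c\|\alpha\|$. Letting $A\to\infty$ yields $(\nu')^{2*}\approx2\lambda'w$, which is (2).
\end{proof}

Suppose now that $\nu$ has a bounded density $k$ on $(a,\infty)$. Put
$$k_a:=k1_{(a,\infty)},\qquad\lambda_a:=\int k_a,\qquad s:=\sum_{n\ge1}\frac{k_a^{n\otimes}}{n!},\qquad v:=e^{-\lambda_a}\xi_a*s.$$
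The functions $s$ and $v$ are bounded, and
\begin{equation}
\zeta_a(dx)=e^{-\lambda_a}(\delta_0(dx)+s(x)dx),\qquad\mu(dx)=e^{-\lambda_a}\xi_a(dx)+v(x)dx. \tag{3.1}
\end{equation}

\begin{lem}
If $k\in\mathbf L$ and $\tilde\nu\in\Sl$, then $v\sim k$.
\end{lem}

\begin{proof}
By Lemma 2.3 (i) and (iv), $\nu_{(1)}\in\Sl$ and $\xi_a$ is $k_a$-tame. By Lemma 2.1 (ii) and (i), $k_a/\lambda_a\in\Sd$. Hence $e^{-\lambda_a}s\sim k$ by Lemma 2.1 (iii). Now apply Lemma 2.3 (ii).
\end{proof}

\begin{proof}[Proof of Theorem 1.1]
Put $k:=\lambda\phi$ and $Q:=\sum_{n\ge1}k^{n\otimes}/n!=(e^\lambda-1)p$. Since $k\le Q$, each assertion of the theorem implies that $k$ is bounded on $(a,\infty)$ for some $a\ge1$. Let
$$k_0:=k1_{(-\infty,a]},\qquad r:=\sum_{n\ge1}\frac{k_0^{n\otimes}}{n!}\le Q,\qquad g(y):=y^+k_0(y).$$
Then $\xi_a(dx)=e^{\lambda_a-\lambda}(\delta_0(dx)+r(x)dx)$. By the binomial theorem, at every point,
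\begin{equation}
e^{-\lambda}Q=e^{-\lambda}(r+s+r\otimes s)=e^{-\lambda}r+v. \tag{3.2}
\end{equation}
In the integral defining $k_0^{n\otimes}(x)$, we have $x=\sum y_i\le\sum y_i^+$. By symmetry, $xk_0^{n\otimes}(x)\le n\,g\otimes k_0^{(n-1)\otimes}(x)$ for $n\ge2$. Summation gives
\begin{equation}
xr(x)\le g\otimes r(x)\qquad(x>a). \tag{3.3}
\end{equation}

(i) Each of (a), (b$^*$), (c) and (d) makes $Q$ eventually bounded. We take $a$ so large that $Q$ is bounded on $(a,\infty)$. By (3.3) and Lemma 2.4,
\begin{equation}
r(x)=O(e^{-x}). \tag{3.4}
\end{equation}
Lemmas 2.1 (i), (ii) and 2.3 (i) show that
\begin{equation}
\text{for }\phi\in\Ld,\qquad\phi\in\Sd\iff\tilde\nu\in\Sl. \tag{3.5}
\end{equation}

If (b$^*$) holds, then (3.2), (3.4), (3.5) and Lemma 3.2 give $e^{-\lambda}Q\sim k$, which is (c). Clearly (c) implies (d). If (d) holds, then $p\in\Ld$ and condition (4) of Theorem 1.2 holds. So $\mu$ and $\tilde\nu$ are in $\Sl$, and (a) and (b$^*$) follow from Lemma 2.1 (i) and (3.5).

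It remains to prove that (a) implies (c). Under (a), $\mu\in\Sl$ and $\mu\approx e^{-\lambda}w$, where $w:=Q1_{(a,\infty)}$. By Lemma 2.3 (i) and (iii), $\xi_a$ is $w$-tame. Define
$$\tilde r:=\sum_{n\ge1}\frac{(-1)^nk_0^{n\otimes}}{n!}$$
where $r<\infty$, and $\tilde r:=0$ elsewhere. Then $|\tilde r|\le r$ and $\int\tilde r=e^{\lambda_a-\lambda}-1$. Expanding $k_a^{n\otimes}=(k-k_0)^{n\otimes}$ gives
$$s(x)=Q(x)+\tilde r(x)+\tilde r\otimes Q(x)$$
for large $x$. The rearrangement is justified because the absolute values of the terms sum to at most $2Q(x)+Q^{2\otimes}(x)$, which is finite for large $x$ by (a).

By (3.4), both $\tilde r(x)$ and $\tilde r\otimes(Q1_{(-\infty,a]})(x)$ are $O(e^{-x})$. The positive and negative parts of $\tilde r(y)dy$ are dominated by a multiple of $\xi_a$. So Lemma 2.3 (ii) gives $\tilde r\otimes w/w\to\int\tilde r$. Therefore
$$e^{-\lambda_a}s\sim e^{-\lambda}Q.$$
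In particular, $\lambda_a>0$, $s\in\mathbf L$ and $\zeta_a\approx e^{-\lambda}w$. By Lemmas 2.3 (i) and 2.1 (ii), $\zeta_a\in\Sl$. Hence the normalization of $s$ is in $\Sd$, by Lemma 2.1 (i). Lemma 2.1 (iii), applied to $k_a/\lambda_a$, now gives $k\in\mathbf L$ and $k\sim e^{-\lambda_a}s\sim e^{-\lambda}Q$. This is (c).

(ii) The function $g$ is in $L^\beta$ and is carried by $[0,a]$. By Young's inequality, $g^{m\otimes}$ is bounded for some $m$. Since $a\ge1$, iteration of (3.3) gives
$$r(x)\le g^{m\otimes}\otimes r(x)\le\sup g^{m\otimes}\int r\qquad(x>ma).$$
By (3.2), $p$ is eventually bounded.
\end{proof}

\begin{proof}[Proof of Corollary 1.1]
The function $Q_t:=(e^{\lambda t}-1)p^t$ increases with $t$, and
$$Q_{2t}(x)=2Q_t(x)+Q_t^{2\otimes}(x)\le2e^{\lambda t}\sup_{z\ge x/2}Q_t(z)\qquad(x>0).$$
So eventual boundedness of $p^t$ does not depend on $t$. Apply Theorem 1.1 (i) with $\lambda t$ in place of $\lambda$.
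\end{proof}

\begin{proof}[Proof of Theorem 1.2 (ii) and (iii)]
Let $q\in\Sd$ be a density of $\mu$. By Lemma 2.1 (i) and part (i), $\tilde\nu\in\Sl$ and $\nu\approx q$. Hence $q\sim k$. By (3.1) and Lemma 3.2, $e^{\lambda_a}(q-v)^+$ is a density of $\xi_a$ that is $o(k)$.

Conversely, let $\tilde\nu\in\Sl$ and let $r=o(k)$ be a density of $\xi_a$. Then $q:=e^{-\lambda_a}r+v$ is a density of $\mu$ with $q\sim k$. Since $\mu\in\Sl$ by part (i), Lemma 2.1 (i) gives $q\in\Sd$. This proves (ii).

If there is a Gaussian part, then $\xi_a$ has a density $\xi'*G$, where $G$ is a Gaussian density and $\int e^y\xi'(dy)<\infty$. As $G(x)\le Ke^{-x}$ on $\R$, this density is $O(e^{-x})$.

In the finite variation case, $\xi_a$ is the law of $b+\sum_iY_i$, where $b$ is a constant and the $Y_i$ are the points of a Poisson process with intensity $\nu|_{(-\infty,a]}$. Since $\sum Y_i\le\sum Y_i^+$, the Mecke formula (Theorem 4.1 of Last and Penrose (2018)) gives
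$$\int_D(x-b)\xi_a(dx)\le\int_{(0,a]}y\,\xi_a(D-y)\nu(dy)$$
for Borel sets $D\subset(b,\infty)$. If $\mu$ has an eventually bounded density, then so does $\xi_a\le e^{\lambda_a}\mu$. Lemma 2.4, with $\eta(dy)=y1_{(0,a]}(y)\nu(dy)$, then gives a density of $\xi_a$ that is $O(e^{-x})$. Finally, every density in $\Sd$ is eventually bounded.
\end{proof}

\begin{rem}
With infinite variation, even a bounded density is not enough. Let $N_1:=4$. For $j\ge2$ let
$$\pi_j:=\exp\Big(-\sum_{i<j}N_i\Big),\qquad N_j:=j^{-4}\pi_j^{-2},$$
and put $\pi_1:=1$. Then $N_{j+1}\ge2N_j$. Take independent Poisson variables $P_j$ of mean $N_j$ and uniform variables $U_{j,i}$ on $[1,2]$, and set
$$Y_j:=\frac32-\frac1{N_j}\sum_{i=1}^{P_j}U_{j,i}.$$
Then $EY_j=0$ and $EY_j^2=7/(3N_j)$. The law $\xi$ of $\sum_jY_j$ is infinitely divisible, with an absolutely continuous L\'evy measure on $[-1/2,0)$.

A sum of $n$ of the $U_{j,i}$ has density at most $K/\sqrt n$, and $E[P_j^{-1};P_j\ge1]\le2/N_j$. So the law of $Y_j$ on $\{P_j\ge1\}$ has density at most $K\sqrt{2N_j}$. Splitting according to the first $j$ with $P_j\ge1$, we see that $\xi$ has a density bounded by $K\sum_j\pi_j\sqrt{2N_j}<\infty$.

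On the other hand, $P_1=\dots=P_{j-1}=0$ with probability $\pi_j$. By Chebyshev's inequality, $|\sum_{i\ge j}Y_i|\le4/\sqrt{N_j}$ with probability at least $1/2$. So, for $j\ge2$, every density of $\xi$ has supremum at least $j^{-2}/16$ within distance $4/\sqrt{N_j}$ of $3(j-1)/2$.

Let $\mu$ be the convolution of $\xi$ with the compound Poisson distribution whose L\'evy density is $x^{-3}1_{(1,\infty)}(x)$. Then $\mu$ has a bounded density and $\tilde\nu\in\Sl$. But $\xi_1=\xi$ has no density that is $o(x^{-3})$, so $\mu$ has no density in $\Sd$.
\end{rem}

\section{Proof of Theorem 1.3}

We use the classical size-biasing identities for sums; see, for example, Steutel and van Harn (2004). The weight $x$ in these identities makes bounded ranges of integration negligible, by the following estimate.

\begin{lem}
Let $f\ge0$ be integrable on $\R_+$, with $f^{2\otimes}\le Kf$ on $[x_0,\infty)$. For $A>0$, $n\ge1$ and $x\ge x_0+A$,
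$$\int_0^Af^{n\otimes}(y)f(x-y)dy\le K^nf(x).$$
\end{lem}

\begin{proof}
The case $n=1$ is clear. For $n\ge2$, the left side equals
$$\int_0^Af^{(n-1)\otimes}(y)\int_0^{A-y}f(z)f(x-y-z)\,dz\,dy\le K\int_0^Af^{(n-1)\otimes}(y)f(x-y)dy,$$
and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem 1.3 (i)]
Since $\int_x^\infty f^{2\otimes}\ge\int_x^\infty f$, we have $c\ge1/2$. Put $f_A:=f1_{[0,A]}$.

{\it Step 1. For every $n$, $f^{n\otimes}\sim nc^{n-1}f$.} By symmetry,
\begin{equation}
xf^{(n+1)\otimes}(x)=\frac{n+1}n\int_0^xyf^{n\otimes}(y)f(x-y)dy. \tag{4.1}
\end{equation}
The case $n=1$ gives $\int_0^xyf(y)f(x-y)dy\sim cxf(x)$. Assume the claim for $n$. Given $\epsilon>0$, choose $A$ such that $f^{n\otimes}/(nc^{n-1}f)$ is within $\epsilon$ of $1$ on $[A,\infty)$. By Lemma 4.1,
$$\int_0^Ay\,(f^{n\otimes}(y)+f(y))f(x-y)dy=O(f(x))=o(xf(x)).$$
Hence the integral in (4.1) is asymptotic to $nc^nxf(x)$. This proves the claim for $n+1$.

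{\it Step 2. There are $\epsilon_A\to0$, as $A\to\infty$, such that}
\begin{equation}
c-\epsilon_A\le\liminf_{x\to\infty}\frac{f_A\otimes f(x)}{f(x)}\le\limsup_{x\to\infty}\frac{f_A\otimes f(x)}{f(x)}\le c. \tag{4.2}
\end{equation}
The upper bound holds because $2f_A\otimes f(x)\le f^{2\otimes}(x)$ for $x>2A$. Fix $n\ge2$. By Step 1, $f^{n\otimes}\ge(n-1)c^{n-1}f$ on $[A,\infty)$ for all large $A$. For such $A$ and $x>A$,
$$f^{(n+1)\otimes}(x)\ge(n-1)c^{n-1}\big(f^{2\otimes}(x)-f_A\otimes f(x)\big).$$
By Step 1 again, the lower limit in (4.2) is at least $2c-c(n+1)/(n-1)$. This tends to $c$ as $n\to\infty$.

{\it Step 3. A smoothed version of $f$ has a ratio limit.} Choose $\theta>0$, $A$ and $c'$ with $\int e^{\theta y}f_A(y)dy>c'>c$. By (4.2), $f_A\otimes f\le c'f$ on some $[x_1,\infty)$. So $J:=\int_{x_1}^\infty e^{\theta z}f(z)dz>0$ satisfies
$$c'J\ge\int_{x_1}^\infty e^{\theta z}f_A\otimes f(z)dz\ge J\int e^{\theta y}f_A(y)dy.$$
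This forces $J=\infty$. Define
$$F(x):=\int_0^{x^+}e^{-\theta(x-z)}f(z)dz.$$
Then $e^{\theta x}F(x)$ increases to $\infty$. For every $A$ we have $e^{\theta x}f_A\otimes F(x)=\int_0^xe^{\theta z}f_A\otimes f(z)dz$. Therefore (4.2) also holds with $f_A\otimes F/F$ in place of $f_A\otimes f/f$.

Let $x_j\to\infty$ and $h_j(y):=F(x_j-y)/F(x_j)$ for $y\ge0$. The functions $e^{-\theta y}h_j(y)$ are nonincreasing, with values in $[0,1]$. By Helly's theorem, a subsequence of $h_j$ converges at every point to some $h$ with $h(0)=1$ and $0\le h(y)\le e^{\theta y}$. Dominated convergence gives
$$(c-\epsilon_A)h(y)\le\int_0^Ah(y+u)f(u)du\le ch(y).$$
Letting $A\to\infty$, we obtain
\begin{equation}
ch(y)=\int_0^\infty h(y+u)f(u)du\qquad\text{for every }y\ge0. \tag{4.3}
\end{equation}
The case $y=0$ shows that $h$ is not a.e.\ zero. By Lemma 2.2 (ii), $h(y)=Ke^{\gamma y}$ a.e., where $\int e^{\gamma u}f(u)du=c$. By (4.3) this formula holds everywhere, so $K=1$. The equation for $\gamma$ has only one solution, and $\gamma<\theta$ because $J=\infty$. Thus the limit does not depend on the sequence, and
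\begin{equation}
F(x-y)/F(x)\to e^{\gamma y}\qquad(y\ge0). \tag{4.4}
\end{equation}
Since $F\le1$, we have $\gamma\ge0$.

{\it Step 4. The ratio $R:=f/F$ is eventually bounded.} Fix $A$ such that $f\le(2/c)f_A\otimes f$ for large $x$. Choose $M$ with $\int_0^A(f(y)-M)^+dy\le ce^{-\theta A}/4$. We have $\int_0^Af(x-y)dy\le e^{\theta A}F(x)$, and $F(x-y)\le e^{\theta A}F(x)$ for $0\le y\le A$. Using $f_A\le M+(f_A-M)^+$ on $[0,A]$, we get
$$R(x)\le\frac{2Me^{\theta A}}c+\frac12\sup_{[x-A,x]}R$$
for all $x$ beyond some $x_2$. Since $f$ is eventually bounded, we may take $x_2$ so large that $R$ is bounded on compact subsets of $[x_2-A,\infty)$. Taking suprema over $[x_2,X]$ shows, for every $X$, that
$$\sup_{[x_2,X]}R\le\max\Big(\frac{4Me^{\theta A}}c,\ \sup_{[x_2-A,x_2]}R\Big).$$

{\it Step 5. Conclusion.} By (4.4), for $t>0$,
$$\int_0^te^{-\theta y}\frac{f(x-y)}{F(x)}dy=1-e^{-\theta t}\frac{F(x-t)}{F(x)}\to(\theta-\gamma)\int_0^te^{-\theta y}e^{\gamma y}dy.$$
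By Step 4, the functions $y\mapsto f(x-y)/F(x)$ are uniformly bounded on $[0,A]$ for large $x$. Step functions are dense in $L^1[0,A]$, so for every $A$,
$$\frac{f_A\otimes f(x)}{F(x)}\to(\theta-\gamma)\int_0^Ae^{\gamma y}f(y)dy.$$
Compare this with (4.2) and let $A\to\infty$. We obtain $f\sim(\theta-\gamma)F$, and (4.4) gives the ratio limit for $f$. If $c=1$, then $\gamma=0$, which gives the last statement of (i).
\end{proof}

\begin{proof}[Proof of Theorem 1.3 (ii)]
Put $k:=\lambda\phi$ and $q:=(1-e^{-\lambda})p=e^{-\lambda}\sum_{n\ge1}k^{n\otimes}/n!$, so that $q\sim ck$. Then $k^{2\otimes}\le2e^\lambda q=O(k)$. Apply Lemma 4.1 to $k$ and sum over $n$. Since $q=O(k)$, we get, for every $A$,
\begin{equation}
\int_0^Ay\,(k(y)+q(y))\,q(x-y)dy=O(k(x)). \tag{4.5}
\end{equation}
The symmetry used for (4.1) gives
\begin{align*}
\int_0^xyk(y)q(x-y)dy&=xq(x)-e^{-\lambda}xk(x),\\
\int_0^xyq(y)q(x-y)dy&=\tfrac12xq^{2\otimes}(x).
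\end{align*}
By (4.5) and $q\sim ck$, the second integral equals $c$ times the first, up to an error $o(xk(x))$. Hence $q^{2\otimes}/q\to2(c-e^{-\lambda})$, that is,
$$\frac{p^{2\otimes}(x)}{p(x)}\to2\,\frac{c-e^{-\lambda}}{1-e^{-\lambda}}.$$
Part (i) applies to $p$. It gives the ratio limit for $p$, and hence for $\phi$. It also gives
$$c=e^{-\lambda}+(1-e^{-\lambda})\int e^{\gamma y}p(y)dy=\int e^{\gamma y}\mu(dy).$$
If $c=1$, then $\gamma=0$ and (c) holds. The last statement now follows from Theorem 1.1.
\end{proof}

\begin{rem}
(a) Eventual boundedness is needed. We use the singularity from Remark 2.1 (b) of Shimura and Watanabe (2023). Let
$$g(x):=\frac{1_{(1,1+1/e)}(x)}{(x-1)\log^2(x-1)},\qquad c_n:=\frac6{\pi^2n^2},\qquad\phi:=\sum_{n\ge1}c_ng^{n\otimes}.$$
Each $g^{n\otimes}$ is finite everywhere and is positive exactly on $(n,n+n/e)$. So $\phi(x)$ is finite, it is positive for large $x$, and it involves only indices $n\ge x/2$.

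The coefficients of $(\sum c_nz^n)^2$ are asymptotic to $2c_n$. Those of $\exp(\lambda\sum c_nz^n-\lambda)$ are asymptotic to $\lambda c_n$, by Chover et al.\ (1973). Hence $\phi^{2\otimes}\sim2\phi$ and $(1-e^{-\lambda})p\sim\lambda\phi$. However, $\int_n^{n+\epsilon}g^{n\otimes}\ge|\log(\epsilon/n)|^{-n}$ for small $\epsilon$. So $\phi$ is unbounded near every positive integer, and $\phi\notin\Ld$.

(b) The half line is needed. Let $\phi_0(x):=(1+b+x)^{-2}1_{(-b,\infty)}(x)$, which is in $\Sd$. Choose $b>0$ so that $\phi(x):=e^{-x}\phi_0(x)$ is a probability density. Then $\phi^{n\otimes}(x)=e^{-x}\phi_0^{n\otimes}(x)$. By Theorem 1.1 for $\phi_0$, the bounded density $\phi$ satisfies $\phi^{2\otimes}\sim2\phi$ and $(1-e^{-\lambda})p\sim\lambda\phi$. But $\phi\notin\Ld$.
\end{rem}

\section{Application to the supremum of a random walk}

Consider a random walk started at $0$, whose step distribution $\rho$ has finite negative mean $-m$. Put $\bar\rho(x):=\rho((x,\infty))$. Assume that $\bar\rho(0)>0$ and that $\rho$ is absolutely continuous on $(0,\infty)$. The first ascending ladder height then has a defective density $\kappa f$, where $0<\kappa<1$ and $f$ is a probability density on $\R_+$. The supremum of the walk has distribution
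$$\pi(dx)=(1-\kappa)\delta_0(dx)+\kappa p(x)dx,\qquad p:=(1-\kappa)\sum_{n\ge1}\kappa^{n-1}f^{n\otimes}.$$
By Lemma 4.1 of Shimura and Watanabe (2023), this $p$ agrees at every point with the $p$ of Section 1 for
$$\lambda:=-\log(1-\kappa),\qquad\phi:=\lambda^{-1}\sum_{n\ge1}\frac{\kappa^n}nf^{n\otimes}.$$

\begin{defi}
We write $\rho\in\mathcal S^*$ if $\int_0^x\bar\rho(x-y)\bar\rho(y)dy\sim2\bar\rho(x)\int_0^\infty\bar\rho(y)dy$.
\end{defi}

\begin{lem}
(Theorem 6.2 of Watanabe and Yamamuro (2010).) We have $\pi\in\Sl$ if and only if $\rho\in\mathcal S^*$. This holds if and only if $\bar\rho\in\mathbf L$ and $\pi\approx\bar\rho/m$.
\end{lem}

Theorem 4.2 of Shimura and Watanabe (2023) assumes that $p$ is square integrable. The next theorem replaces this by a necessary and sufficient condition.

\begin{theo}
The following are equivalent.

(1) $p\in\Sd$.

(2) $f\in\Sd$ and $p$ is eventually bounded.

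(3) $\rho\in\mathcal S^*$, $\phi\in\Ld$, and $p$ is eventually bounded.

(4) $\bar\rho\in\mathbf L$ and $\kappa p\sim\bar\rho/m$.
\end{theo}

\begin{proof}
Either of (1) and (4) implies $p\in\Ld$, so they are equivalent by Lemmas 2.1 (i) and 5.1. Assertions (1) and (3) are equivalent by Theorem 1.1, (3.5), Theorem 1.2 (i) and Lemma 5.1.

Assume (1), and let $k:=\lambda\phi$. By Theorem 1.1 and Lemma 2.1 (v), the nonnegative numbers $k^{n\otimes}(x)/(n!\,k(x))$ tend to $\lambda^{n-1}/(n-1)!$. Their sum over $n$ tends to $e^\lambda$, which is the sum of the limits. By Scheff\'e's lemma, the convergence holds in $\ell^1$. The power series identity $\kappa z=1-\exp(\log(1-\kappa z))$ gives
$$\kappa f(x)=-\sum_{n\ge1}\frac{(-1)^n}{n!}k^{n\otimes}(x)$$
wherever $p(x)<\infty$. Hence $\kappa f\sim e^{-\lambda}k$, and $f\in\Sd$ by Lemma 2.1 (i) and (ii). This proves (2).

Assume (2), and choose $a>0$ so that $f$ is bounded on $(a,\infty)$. Put
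$$f_0:=\kappa f1_{[0,a]},\qquad f_1:=\kappa f1_{(a,\infty)},\qquad r:=\sum_{n\ge1}f_0^{n\otimes},\qquad u:=f_1+r\otimes f_1.$$
The function $r\le\kappa p/(1-\kappa)$ is eventually bounded, and $r=f_0\otimes r$ on $(a,\infty)$. So $\sup_{[x,\infty)}r\le\kappa\sup_{[x-a,\infty)}r$ for $x>a$, and $r$ decays exponentially.

The function $u$ is bounded, and $\int u=\int f_1/(1-\int f_0)<1$. By Lemma 2.3 (ii), $u$ is asymptotic to a positive multiple of $f$. By Lemma 2.1 (i), (ii) and (v), the same is true of the bounded function $U:=\sum_{n\ge1}u^{n\otimes}$. Grouping the terms by the number of factors $f_1$ gives
$$\frac{\kappa}{1-\kappa}\,p=\sum_{n\ge1}(f_0+f_1)^{n\otimes}=r+U+r\otimes U.$$
By Lemma 2.3 (ii), $p$ is asymptotic to a positive multiple of $f$. Hence $p\in\Sd$, by Lemma 2.1 (i) and (ii).
\end{proof}

\end{document}
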